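\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A direct proof of weak mixing for VH-billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'alaga Sabogal and Troubetzkoy showed that the billiard in a generic polygon
with vertical and horizontal sides is weakly mixing in almost every direction.
We give a short self-contained proof, which treats one table at a time and
identifies the generic set. It uses an integration by parts and a cutoff on the
Cartesian square of the unfolded surface.
\end{abstract}
\maketitle

\section{Introduction}

When the angles of a polygon are rational multiples of $\pi$, each billiard orbit
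takes only finitely many directions, and the phase space splits into invariant
surfaces indexed by an angle. By a theorem of Kerckhoff, Masur and Smillie, the
flow on almost every one of these surfaces is uniquely ergodic \cite{KMS}. Weak
mixing depends on the polygon: in a square it fails in every direction.

Avila and Forni established weak mixing for typical translation flows \cite{AF},
and Avila and Delecroix for almost every direction in the regular polygons that do
not tile the plane \cite{AD}. For tables with vertical and horizontal sides
(VH-tables), Gutkin and Katok proved that weak mixing in a prescribed direction is
generic \cite{GK}. M\'alaga Sabogal and Troubetzkoy then showed that a generic
VH-table is weakly mixing in almost every direction \cite{MST}. They approximate by
tables tiled with small rectangles, and rely on the description of the discrete
spectrum of such tables in \cite[Theorem 3]{GK}. Later Arana-Herrera, Chaika and
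Forni determined all translation surfaces that are weakly mixing in almost every
direction \cite{ACF}. Their proof rests on the rigidity theorems of Eskin,
Mirzakhani and Mohammadi.

In this article we prove the theorem of \cite{MST} directly. The dynamical argument
takes place on a single table. It uses no earlier theorem on the dynamics of
billiards or translation flows, not even ergodicity. From ergodic theory we need
only the ergodic theorems and the usual characterizations of weak mixing.

The analytic method comes from two preprints of OpenAI on irrational triangles
\cite{O1,O2}. From them we take the idea of smoothing an invariant function at
scale $\e$, discarding the orbit segments of length $\delta/\e$ that pass near a
vertex, and estimating the result with an identity for Fourier coefficients in the
angle. Identities of this kind go back to Guillemin and Kazhdan \cite{GuKz}, and to
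Forni and Moll \cite{FM} for flat surfaces. The preprints deal with one eigenvalue
at a time, whereas in our problem the eigenvalue may vary with the direction. We
make two changes. We follow two particles moving in the same direction, which
removes the eigenvalue from the problem. We also use the identity in bilinear form,
so that one passage to the limit replaces the regularity lemma and the two
successive limits of \cite{O1,O2}.

\section{Definitions and main results}

A \emph{VH-table} $P$ is a polygon whose sides are alternately horizontal and
vertical, possibly with finitely many disjoint polygons of the same kind removed
from its interior. Its \emph{combinatorics} records, for each boundary component,
the sequence of compass directions of the sides. Tables with given combinatorics
are parametrized by the abscissas of their vertical sides and the ordinates of
their horizontal sides. They form a locally compact metric space. As in \cite{MST},
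one may fix the lower left corner of the smallest rectangle containing $P$; this
changes nothing below.

Let $\alpha(P)$ be the largest positive number of which all differences of
abscissas of vertical sides are integer multiples, with $\alpha(P)=0$ if there is
no such number. Define $\beta(P)$ in the same way from the horizontal sides, and
call $m(P)=\max(\alpha(P),\beta(P))$ the \emph{mesh} of $P$. We say that $P$ is a
\emph{$(p,q)$-table} if $\alpha(P)=1/p$ and $\beta(P)=1/q$. In other words, the
coarsest grid of rectangles that tiles $P$ has cells of size
$\frac1p\times\frac1q$.

We recall the unfolding of $P$ (see \cite{MT}). Take four sheets $P_\sigma$,
$\sigma\in\{\pm1\}^2$, each a copy of $P$, and give $P_\sigma$ the flat coordinates
$(\sigma_1x,\sigma_2y)$. Glue $P_{+,\sigma_2}$ to $P_{-,\sigma_2}$ along the
vertical sides and $P_{\sigma_1,+}$ to $P_{\sigma_1,-}$ along the horizontal sides,
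and delete the vertices. The result is a connected surface $M$ whose changes of
coordinates are translations. The \emph{billiard flow in direction $\theta$} is the
motion $\phi^\theta_t$ on $M$ with velocity $(\cos\theta,\sin\theta)$. It is defined
almost everywhere and preserves area.

A flow is \emph{weakly mixing} if all its $L^2$ eigenfunctions are constant or,
equivalently, if its product with itself is ergodic \cite{CFS}. Let $\Theta_P$ be
the set of $\theta\in\Sone$ for which $\phi^\theta$ is weakly mixing.

\begin{theorem}[M\'alaga Sabogal and Troubetzkoy]\label{generic}
Fix a combinatorics with at least six sides, and let $\mathcal F$ be either
\begin{enumerate}
\item[(a)] the set of tables with this combinatorics and a given area, or
\item[(b)] a closed set of tables with this combinatorics in which, for every
$Q\ge1$, the $(p,q)$-tables with $\min(p,q)\ge Q$ are dense.
\end{enumerate}
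Then there is a dense $G_\delta$ set $G\subset\mathcal F$ such that, for every
$P\in G$, the set $\Theta_P$ is a dense $G_\delta$ of full measure.
\end{theorem}

We shall take for $G$ the tables of mesh zero and prove the following criterion,
which is also a special case of the main theorem of \cite{ACF}.

\begin{theorem}\label{criterion}
If $m(P)=0$, then $\Theta_P$ is a dense $G_\delta$ set of full measure. If
$m(P)>0$, then $\Theta_P$ is empty.
\end{theorem}

In \cite{MST} a $(p,q)$-table is defined by asking that $p$ and $q$ be minimal.
This has to mean that no coarser grid tiles the table, as above. If $p$ and $q$ were
only minimal among integers, case (b) would be false. Indeed, the L-shaped tables
made of three rectangles of size $s\times\frac1s$ form a closed set. For $s=k/l$ in
lowest terms the minimal integers are $(l,k)$, so the density hypothesis would hold,
yet all these tables have positive mesh. No valid case is lost by our reading: the
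proof shows that the conclusion holds for a closed set $\mathcal F$ if and only if
$\{m\le1/Q\}$ is dense in $\mathcal F$ for every $Q$.

\section{Proof of weak mixing}

Fix a table, and let $\Omega=M\times M$ with its normalized volume $\mu$. A point
$z=(z',z'')$ has flat coordinates $(x',y',x'',y'')$. For
$v=(v',v'')\in\R^2\times\R^2$ put $|v|=\max(|v'|,|v''|)$, and let $z+v$ be the point
reached by moving $z'$ and $z''$ along straight segments with displacements $v'$ and
$v''$. For each $v$, the map $z\mapsto z+v$ is defined almost everywhere and
preserves $\mu$.

Let $\rho(z)$ be the smaller of the distances from $z'$ and $z''$ to the set of
vertices. On the ball $|v|<\rho(z)$ the map $v\mapsto z+v$ is defined and is locally
a translation. For $r>0$ the set $\{\rho\ge r\}$ is compact, and
\begin{equation}\label{geometry}
|\rho(z+v)-\rho(z)|\le|v|,\qquad \mu\{\rho\le r\}\le Cr^2 .
\end{equation}
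Here and below, $C$ denotes constants that depend only on $M$.

Put $D_1=\partial_{x'}+\partial_{x''}$, $D_2=\partial_{y'}+\partial_{y''}$,
$D=(D_1,D_2)$ and
\[
X=\cos\theta\,D_1+\sin\theta\,D_2,\qquad Y=-\sin\theta\,D_1+\cos\theta\,D_2 .
\]
Thus $X$ generates the product flow
$\Phi^\theta_t=\phi^\theta_t\times\phi^\theta_t$. We give $\Sone$ its normalized
length $d\theta$. For a function $u$ on $\Omega\times\Sone$ we write
$u_k(z)=\int u(z,\theta)e^{-ik\theta}\,d\theta$. All norms are $L^2$ norms, and
$\|\cdot\|_K$ is the norm over $K\times\Sone$.

\begin{lemma}\label{energy}
Let $K\subset\Omega$ be compact. Suppose that $u$ and $w$ are measurable, and smooth
in $z$ on a neighborhood of $K$ with each $z$-derivative bounded there, and that $w$
vanishes outside $K\times\Sone$. Then
\[
|\ip{Du_0}{Dw_0}|\le 2\|Xu\|_K\|Yw\|_K+2\|Yu\|_K\|Xw\|_K .
\]
\end{lemma}

\begin{proof}
All scalar products are taken over $K$. Integrating by parts twice gives
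$\ip{D_1u_k}{D_2w_k}=\ip{D_2u_k}{D_1w_k}$. Hence, for either sign,
\[
e_k:=\ip{Du_k}{Dw_k}=\ip{(D_1\pm iD_2)u_k}{(D_1\pm iD_2)w_k}.
\]
Since $X\pm iY=e^{\mp i\theta}(D_1\pm iD_2)$, we have
$(D_1\pm iD_2)u_{k\pm1}=(Xu)_k\pm i(Yu)_k$, and likewise for $w$. Therefore
\[
e_{k-1}-e_{k+1}=2i\ip{(Xu)_k}{(Yw)_k}-2i\ip{(Yu)_k}{(Xw)_k}.
\]
By Parseval's identity $e_k\to0$, so the sum of the left sides over $k=1,3,5,\dots$
is $e_0$. The Cauchy--Schwarz inequality and Parseval's identity bound the sum of
the right sides as claimed.
\end{proof}

We apply this to two approximations of an invariant function. The first is exactly
invariant, but is smooth only away from the vertices. The second vanishes near the
vertices, but is only nearly invariant.

\begin{lemma}\label{rigid}
Let $f:\Omega\times\Sone\to[-1,1]$ be measurable, with $f(\cdot,\theta)$ constant
along the orbits of $\Phi^\theta$ for every $\theta$. Then $Df_0=0$ in the sense of
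distributions on $\Omega$.
\end{lemma}

\begin{proof}
Let $\e>0$ be small and $K=\{\rho\ge2\e\}$. Fix a smooth probability density $\eta$
supported in $\{|v|<1\}$. For $g\in L^2(\Omega\times\Sone)$ put
\[
Sg(z,\theta)=\int g(z+\e v,\theta)\,\eta(v)\,dv,\qquad
\omega(g)=\sup_{|v|\le\e}\|g(\cdot+v,\cdot)-g\| .
\]
We have $\omega(g)\le2\|g\|$. For fixed $g$ we also have $\omega(g)\to0$ as
$\e\to0$, since this holds for continuous functions of compact support.

On $\{\rho>\e\}$ the operator $S$ is an ordinary convolution in flat coordinates.
There $Sg$ is smooth in $z$, the operator $S$ commutes with $D$ and $X$, and,
because $\int Y\eta\,dv=0$,
\[
YSg(z,\theta)=\frac1\e\int\bigl(g(z,\theta)-g(z+\e v,\theta)\bigr)\,Y\eta(v)\,dv .
\]
Minkowski's inequality now gives
\begin{equation}\label{smooth}
\|Sg\|\le\|g\|,\qquad \|Sg-g\|\le\omega(g),\qquad \|YSg\|_K\le C\omega(g)/\e .
\end{equation}

Put $\delta=\e+\omega(f)$, which tends to $0$ with $\e$, and $T=\delta/\e$. Define
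\[
\tau(z,\theta)=\inf\{|t|:\rho(\Phi^\theta_tz)\le3\e\},\qquad \chi=\min(1,\tau/T).
\]
If $\chi(z,\theta)<1$, then $\rho(\Phi^\theta_{n\e}z)\le4\e$ for some integer $n$
with $|n|\le T/\e$. By \eqref{geometry} and the invariance of $\mu$, the set
$\{\chi<1\}$ has measure at most $(2T/\e+1)\,C\e^2\le C\delta$. Along each orbit $f$
is constant and $\chi$ is $\frac1T$-Lipschitz. So $X(\chi f)=fX\chi$ is bounded by
$1/T$, and it vanishes almost everywhere on $\{\chi=1\}$, where $\chi$ is maximal.
Thus
\begin{equation}\label{cutoff}
\|f-\chi f\|\le C\sqrt\delta,\qquad
\|X(\chi f)\|\le C\sqrt\delta/T=C\e/\sqrt\delta .
\end{equation}

Let $u=Sf$ and $w=S(\chi f)$. Since $\chi=0$ on $\{\rho\le3\e\}$, the function $w$
vanishes outside $K\times\Sone$. From \eqref{smooth} and \eqref{cutoff} we get
$\|w-f\|\le C\sqrt\delta$ and
\begin{align*}
\|Xu\|_K&=0, & \|Yu\|_K&\le C\delta/\e,\\
\|Xw\|_K&\le C\e/\sqrt\delta, & \|Yw\|_K&\le C\sqrt\delta/\e ,
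\end{align*}
where the last bound comes from writing $w=u-S(f-\chi f)$. Lemma \ref{energy},
applied to the pairs $(w,w)$ and $(u,w)$, yields
\begin{equation}\label{two}
\|Dw_0\|^2\le C,\qquad |\ip{Du_0}{Dw_0}|\le C\sqrt\delta .
\end{equation}

Now let $\e\to0$. As $w_0\to f_0$ in $L^2$, the first inequality shows that
$Df_0\in L^2$ and that $Dw_0\to Df_0$ weakly. On $K$ we have $Du_0=S(Df_0)$, and
$S(Df_0)\to Df_0$ in norm by \eqref{smooth}. Hence
$\ip{Du_0}{Dw_0}\to\|Df_0\|^2$, and the second inequality shows that this limit is
$0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $A^\theta_nH=\frac1n\int_0^nH\circ\Phi^\theta_t\,dt$, and let $\Pi_\theta$ be
the orthogonal projection of $L^2(\Omega)$ onto the $\Phi^\theta$-invariant
functions.

Take $H=D_j\psi$, with $j\in\{1,2\}$ and $\psi\in C^\infty_c(\Omega)$ real. Put
$f(z,\theta)=\limsup_nA^\theta_nH(z)$, with $f=0$ on the orbits that meet a vertex.
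This function is bounded, measurable and constant along orbits, and
$f(\cdot,\theta)=\Pi_\theta H$ by the ergodic theorem. Lemma \ref{rigid}, applied to
a multiple of $f$, gives
\[
\int\|\Pi_\theta H\|^2\,d\theta=\int\ip{\Pi_\theta H}{H}\,d\theta
=\ip{f_0}{D_j\psi}=0 .
\]
Since $L^2(\Omega)$ is separable, for almost every $\theta$ we have
$\Pi_\theta D_j\psi=0$ for all $j$ and $\psi$ simultaneously. For such $\theta$,
every $\Phi^\theta$-invariant function in $L^2(\Omega)$ is annihilated by $D$.

Fix such a $\theta$, and let $h\ne0$ be an eigenfunction of $\phi^\theta$. Then
$h\otimes\bar h$ is $\Phi^\theta$-invariant, so
$\partial_xh\otimes\bar h=-h\otimes\partial_x\bar h$ as distributions, and similarly
for $\partial_y$. Pair the second factor with a test function whose integral against
$\bar h$ is not zero. We obtain complex numbers $a,b$ such that, in flat
coordinates,
\begin{equation}\label{wave}
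\partial_xh=ah,\qquad\partial_yh=bh .
\end{equation}
So $h$ is locally a constant multiple of $e^{ax+by}$. In particular it is smooth
and, as $M$ is connected, it vanishes nowhere. In the coordinates of the table,
$h=c_\sigma e^{a\sigma_1x+b\sigma_2y}$ on the sheet $P_\sigma$, with $c_\sigma\ne0$.

Continuity across a vertical side with abscissa $\xi$ gives
$e^{2a\xi}=c_{-,+}/c_{+,+}$. If $a\ne0$, all differences of such abscissas are
therefore integer multiples of $\pi/|a|$, and $\alpha(P)>0$. In the same way $b\ne0$
implies $\beta(P)>0$. So if $m(P)=0$, then $h$ is constant. Thus $\Theta_P$ has full
measure, and in particular it is dense.

To see that $\Theta_P$ is a $G_\delta$, let $H\in C_c(\Omega)$ have mean zero. An
orbit segment that avoids the vertices varies continuously with $\theta$, so
$\theta\mapsto\|A^\theta_nH\|$ is continuous by dominated convergence. Since
$\Pi_\theta A_n^\theta H=\Pi_\theta H$ and $A_n^\theta H\to\Pi_\theta H$, we have
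$\|\Pi_\theta H\|=\inf_n\|A^\theta_nH\|$. Hence $\{\theta:\Pi_\theta H=0\}$ is a
$G_\delta$. The set $\Theta_P$ consists of the $\theta$ for which $\Phi^\theta$ is
ergodic, so it is the intersection of these sets over a countable dense family of
such $H$.

Finally, suppose that $\alpha=\alpha(P)>0$, and let $\xi$ be the abscissa of a
vertical side. The functions $e^{i\pi\sigma_1(x-\xi)/\alpha}$ on the four sheets
agree along all the sides. They define a nonconstant eigenfunction of every
$\phi^\theta$, so $\Theta_P$ is empty. The case $\beta(P)>0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For $c>0$ the set $\{\alpha\ge c\}$ is closed. Indeed, if $P_n\to P$ and
$\alpha(P_n)\ge c$, then a subsequence of the bounded sequence $\alpha(P_n)$
converges to some $\alpha\ge c$, and the differences of abscissas in $P$ lie in
$\alpha\Z$. The same holds for $\beta$. Hence
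\[
G:=\{P\in\mathcal F:m(P)=0\}=\bigcap_{Q\ge1}\{P\in\mathcal F:m(P)<2/Q\}
\]
is a countable intersection of open subsets of $\mathcal F$. By Theorem
\ref{criterion} it remains to show that $G$ is dense.

In case (b) each of these open sets is dense by hypothesis, and Baire's theorem
applies. In case (a) the table is not a rectangle, so its vertical sides lie on at
least three lines. Let $\xi_1<\xi_2<\xi_3$ be the first three abscissas. Move the
sides with abscissa $\xi_2$ slightly, so that $(\xi_2-\xi_1)/(\xi_3-\xi_1)$ becomes
irrational. Do the same for the horizontal sides, and restore the area by a
homothety. This produces tables of $G$ arbitrarily close to the given one.
\end{proof}

\section{Generalizations}

The shape of the table played no role before \eqref{wave}. Up to that point the
argument applies to any compact connected translation surface, once we delete a
nonempty finite set containing its cone points. So on such a surface, for almost
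every direction, every eigenfunction $h$ satisfies \eqref{wave}. Substituting in
$D(h\otimes\bar h)=0$ gives $a+\bar a=b+\bar b=0$. Thus $|h|$ is constant and
$\arg h$ is an affine map to the circle.

It follows that a translation surface with no nonconstant affine map to the circle
is weakly mixing in almost every direction. This is the difficult implication in the
main theorem of \cite{ACF}, which therefore also has a proof without renormalization.
The resulting classification of rational polygons is \cite[Corollary 1.2]{ACF}.

\begin{thebibliography}{GuKz}\footnotesize

\bibitem[ACF]{ACF} F.~Arana-Herrera, J.~Chaika and G.~Forni,
\emph{Weak mixing in rational billiards}, arXiv:2410.11117.

\bibitem[AD]{AD} A.~Avila and V.~Delecroix,
\emph{Weak mixing directions in non-arithmetic Veech surfaces},
J.\ Amer.\ Math.\ Soc.\ 29 (2016), 1167--1208.

\bibitem[AF]{AF} A.~Avila and G.~Forni,
\emph{Weak mixing for interval exchange transformations and translation flows},
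Ann.\ of Math.\ (2) 165 (2007), 637--664.

\bibitem[CFS]{CFS} I.~Cornfeld, S.~Fomin and Ya.~Sinai,
\emph{Ergodic theory}, Springer, 1982.

\bibitem[FM]{FM} G.~Forni and N.~Moll,
\emph{Cohomological equation for geodesic flows on flat surfaces},
arXiv:2510.18128.

\bibitem[GuKz]{GuKz} V.~Guillemin and D.~Kazhdan,
\emph{Some inverse spectral results for negatively curved 2-manifolds},
Topology 19 (1980), 301--312.

\bibitem[GK]{GK} E.~Gutkin and A.~Katok, \emph{Weakly mixing billiards},
in Holomorphic dynamics (Mexico, 1986), Lecture Notes in Math.\ 1345,
Springer, 1988.

\bibitem[KMS]{KMS} S.~Kerckhoff, H.~Masur and J.~Smillie,
\emph{Ergodicity of billiard flows and quadratic differentials},
Ann.\ of Math.\ (2) 124 (1986), 293--311.

\bibitem[MST]{MST} A.~M\'alaga Sabogal and S.~Troubetzkoy,
\emph{Weak-mixing polygonal billiards}, arXiv:1604.06348.

\bibitem[MT]{MT} H.~Masur and S.~Tabachnikov,
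\emph{Rational billiards and flat structures}, Handbook of dynamical systems,
Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem[O1]{O1} OpenAI,
\emph{Ergodicity of triangular billiards with an irrational angle},
preprint, 25 September 2026, \texttt{github.com/openai/math}.

\bibitem[O2]{O2} OpenAI,
\emph{Weak mixing of triangular billiards with an irrational angle},
preprint, 5 October 2026, \texttt{github.com/openai/math}.

\end{thebibliography}
\end{document}
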